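\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=violet,citecolor=teal]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\CONGEST}{\mathsf{CONGEST}}
\newcommand{\LOCAL}{\mathsf{LOCAL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\XX}{\mathcal{X}}

\title{A Short Proof of the Decomposition and Routing Theorem\\ for Minor-Free Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{$(\epsilon,D,T)$-decomposition} splits a network into clusters of diameter at most $D$, cutting at most an $\epsilon$ fraction of the edges, so that all clusters can send their topologies to leaders in $T$ rounds of the $\CONGEST$ model. Chang~[PODC 2023] gave fast deterministic constructions with $D=O(\epsilon^{-1})$ for networks excluding a fixed minor.

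We give a short proof of this theorem, with slightly better bounds. We obtain
\[
T=\min\left\{2^{O\left(\log^2\frac1\epsilon\right)},\ O\left(\epsilon^{-4}\log^4\frac{\Delta}{\epsilon}\right)\right\}
\]
in $O(\epsilon^{-1}(\log^\ast n+T))$ rounds, where $\Delta$ is the maximum degree. The proof rests on two observations.
\begin{itemize}
\item The expected times for a random walk to hit a vertex, rounded up to integers, form a deterministic timetable for gathering all messages at that vertex.
\item If a random walk on a minor-free graph mixes in $\tau$ steps, then some vertex is hit in $O(\tau^2)$ expected steps, since otherwise a few walks would form a large clique minor.
\end{itemize}
No load balancing, limited independence, overlapping expander decomposition or separator theorem is needed.
\end{abstract}

\section{Introduction}\label{sect:intro}

We work in the $\CONGEST$ model. The network is a simple graph $G=(V,E)$ with $n$ vertices and maximum degree $\Delta$, and its vertices have distinct $O(\log n)$-bit identifiers. In each synchronous round, an edge carries $O(\log n)$ bits in each direction. Computation inside a vertex costs nothing. The $\LOCAL$ model is the same except that messages may be arbitrarily long. As usual, the vertices know $n$, $\Delta$ and the parameter $\epsilon$, which lets them agree on the duration of every step. All our algorithms are deterministic.

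\paragraph{Minor-free networks.}
Throughout, $H$ is a fixed graph and $G$ is \emph{$H$-minor-free}: no sequence of deletions and edge contractions turns $G$ into $H$. We set $t=\max\{3,|V(H)|\}$, so $G$ has no $K_t$ minor. Hidden constants depend only on $H$, and $\log$ has base two.

\paragraph{Low-diameter decomposition.}
A minor-free graph breaks into pieces of diameter $O(\epsilon^{-1})$ after the removal of a suitable $\epsilon$ fraction of its edges~\cite{KPR,AGMW,AGGNT}. Czygrinow, Ha\'n\'ckowiak, and Wawrzyniak~\cite{CHW} found pieces of diameter $\poly(\epsilon^{-1})$ in $\poly(\epsilon^{-1})\cdot O(\log^\ast n)$ rounds of $\LOCAL$ by repeatedly merging clusters with their heaviest neighbors. In $\LOCAL$, each piece can then be collected at one vertex and processed there. In $\CONGEST$, small diameter is not enough for this.

\paragraph{Expander decomposition and routing.}
Chang and Su~\cite{CS} used edge separators to show that a minor-free expander has a vertex of large degree, at which the whole expander can be collected. Chang~\cite{Chang} combined this with cluster merging to prove the theorem considered here, and applied it to approximation and property testing. The theorem is also used in the recent classification of minor-closed testing problems by Chang and Lee~\cite{CL}.

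The proof in~\cite{Chang} develops two gathering algorithms, both running on an auxiliary bounded-degree graph. One combines the load balancing of Ghosh et al.~\cite{Ghosh} with token splitting, and the other derandomizes random walks by limited independence. Since they deliver only most of the messages, the clusters are pruned afterwards. The proof also constructs a new kind of expander decomposition in which clusters overlap.

\subsection{Our contribution}\label{sect:contribution}

We give a proof that needs none of this machinery.

\paragraph{The decomposition.}
Following~\cite{Chang}, an \emph{$(\epsilon,D,T)$-decomposition} of $G$ is a partition of $V$ into \emph{clusters}, with a \emph{leader} in $V$ for each cluster, such that:
\begin{itemize}
\item at most $\epsilon|E|$ edges join different clusters;
\item every cluster induces a subgraph of diameter at most $D$;
\item using locally stored information, all vertices $v$ can simultaneously deliver $\deg(v)$ messages of $O(\log n)$ bits each to the leaders of their clusters within $T$ rounds.
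\end{itemize}
As in~\cite{Chang}, a leader may lie outside its cluster and may serve several clusters.

\begin{theorem}\label{thm:main}
Let $\epsilon\in(0,\frac12)$. An $(\epsilon,D,T)$-decomposition of an $H$-minor-free network with $D=O(\epsilon^{-1})$ can be computed deterministically in $\CONGEST$ with either of the following guarantees.
\begin{itemize}
\item[(a)] $T=2^{O\left(\log^2\frac1\epsilon\right)}$, in $O\left(\frac{\log^\ast n}{\epsilon}\right)+2^{O\left(\log^2\frac1\epsilon\right)}$ rounds.
\item[(b)] $T=O\left(\epsilon^{-4}\log^4\frac\Delta\epsilon\right)$, in $O\left(\frac{\log^\ast n}{\epsilon}\right)+O\left(\epsilon^{-5}\log^4\frac\Delta\epsilon\right)$ rounds.
\end{itemize}
\end{theorem}

This implies both parts of \cite[Theorem~1.1]{Chang}. In the first part of that theorem, each term $2^{O(\log^2\frac1\epsilon)}$ is multiplied by $O(\log\Delta)$. In the second part, the factor $\log^4\frac\Delta\epsilon$ is replaced by $\log^5\Delta\log\frac1\epsilon+\log^6\frac1\epsilon$, and
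\[
\log^4\tfrac\Delta\epsilon\le 8\left(\log^4\Delta+\log^4\tfrac1\epsilon\right)=O\left(\log^5\Delta\log\tfrac1\epsilon+\log^6\tfrac1\epsilon\right).
\]
For constant $\epsilon$, part~(a) gives $T=O(1)$ in $O(\log^\ast n)$ rounds for every maximum degree.

\subsection{Technical overview}\label{sect:overview}

We keep the outer loop of~\cite{Chang}. Each of $O(\log\frac1\epsilon)$ phases merges stars of clusters, gathers every merged set at a leader, and lets the leader split it again. The merging comes from~\cite{CHW}. The idea of discarding light links so that messages can cross between merged clusters comes from \cite[Section~5.2]{Chang}. Merging and splitting are also alternated in the partition oracle of Levi and Ron~\cite{LR}.

A phase multiplies the routing time by $O(\epsilon^{-1})$. If the leaders only restore the diameter and never replace the routing, we already get part~(a). For part~(b), the leaders install a fresh routing in every phase, in three steps.

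First, a leader splits its set into parts on which a random walk mixes in $\tau=O(\epsilon^{-2}\log^2\frac\Delta\epsilon)$ steps. This is the standard existence proof for expander decompositions~\cite{KVV}, except that we retain the logarithm of the volume ratio, as in Seymour's region growing~\cite{Seymour}. Small sets then expand better, which speeds up mixing~\cite{LK,MP}.

Second, each part has a vertex with hitting time $O(\tau^2)$. To show this, we sample a walk for each edge of a twice-subdivided clique. This way of building a minor is taken from Korhonen and Lokshtanov~\cite{KL}, who sample paths from a concurrent flow. Related arguments appear in~\cite{BLR,KSS}. Sampling random walks gives a bound on hitting times directly, without passing through separators or degrees.

Third, the rounded hitting times tell each vertex when to use each of its edges. Every message is delivered, and each vertex needs only its own height and those of its neighbors. Hitting times have been used to analyze randomized data collection~\cite{GBV} and rotor walks~\cite{HP}, but we do not know of an earlier use of this timetable.

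\paragraph{Remark.}
Besides textbook properties of random walks, we use four published results, stated as Facts~\ref{fact:mp}, \ref{fact:mader}, \ref{fact:cv} and~\ref{fact:ldd}. The first is a mixing bound for arbitrary Markov chains, and takes the place of the conductance bound used in~\cite{Chang}. The other three are also taken as given in~\cite{Chang}: sparsity of minor-free graphs, Cole--Vishkin coloring, and the existence of low-diameter decompositions. No lemma proved in~\cite{Chang} or~\cite{CS} is assumed.

\subsection{Organization}

Section~\ref{sect:gather} shows how to gather information in a rapidly mixing set. Section~\ref{sect:exist} partitions any set into rapidly mixing parts. Section~\ref{sect:algo} gives the algorithm and proves Theorem~\ref{thm:main}. Section~\ref{sect:concl} concludes.

\section{Distributed information gathering}\label{sect:gather}

An isolated vertex can be its own cluster, so we assume that $G$ has none. We write $N(v)$ for the set of neighbors of $v$, and $E(A,B)$ for the set of edges between disjoint sets $A$ and $B$. Degrees are always taken in $G$, and $\vol(A)=\sum_{v\in A}\deg(v)$. For a partition $\XX$ of a set of vertices, $\cut(\XX)$ is the number of edges joining different parts. In our algorithms, each part is named after one of its vertices, and all its vertices know this name.

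\paragraph{Routings.}
A \emph{port} is a pair $(v,e)$ where $e$ is an edge incident to $v$, so a set $A$ has $\vol(A)$ ports. A \emph{$T$-routing} for a partition of $V$ consists of a leader for each part and a $T$-round schedule that carries one message from every port to the leader of its part. We require that the trajectories do not depend on the contents of the messages, and that an edge carries at most one message per round in each direction. All decompositions in this paper come with a routing in this sense. A routing for a partition is also a routing for any refinement of it.

Executing the schedule is called \emph{gathering}. Before using a routing, we gather once with each message naming its port, and every vertex records when and where it passes each message on. The schedule can then be played backwards, so that in $T$ rounds the leaders send one message to every port. We call this \emph{scattering}.

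\subsection{Routing by heights}

Let $s\in X\subseteq V$. A \emph{height function} for $(X,s)$ is a map $h\colon X\to\mathbb{Z}_{\ge0}$ such that
\begin{equation}\label{eq:height}
\sum_{u\in N(v)\cap X}\bigl(h(v)-h(u)\bigr)\ \ge\ \deg(v)\qquad\text{for all }v\in X\setminus\{s\}.
\end{equation}

\begin{lemma}\label{lem:height}
Let $h\le T$ be a height function for $(X,s)$. Suppose each $v\in X$ knows $T$, the identifier of $s$, and the values of $h$ at $v$ and at its neighbors in $X$. Then one message from every port of $X$ can be carried to $s$ by a $T$-round schedule that uses only edges of $G[X]$.
\end{lemma}
\begin{proof}
Number the rounds downwards as $T,T-1,\ldots,1$. In round $i$, each $v\ne s$ passes one message to each neighbor $u\in X$ with $h(u)<i\le h(v)$, as long as it has messages left. Messages and neighbors are taken in a fixed order that ignores the contents.

Fix $v\neq s$, and write $x^+=\max\{x,0\}$. Vertex $v$ receives at most $\sum_u(h(u)-h(v))^+$ messages, all of them before round $h(v)$. From round $h(v)$ onwards it has $\sum_u(h(v)-h(u))^+$ opportunities to send. Both sums range over $N(v)\cap X$. By~\eqref{eq:height}, the second sum exceeds the first by at least $\deg(v)$, so $v$ disposes of its own messages and of all those it receives. Hence every message ends at $s$.
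\end{proof}

\subsection{Random walks}

The \emph{walk on $X$} moves from $v\in X$ to each neighbor in $X$ with probability $\frac1{2\deg(v)}$, and otherwise stays at $v$. We write $P$ for its transition matrix. It has the stationary distribution $\pi(v)=\deg(v)/\vol(X)$. For an integer $\tau\ge1$, we say that $X$ \emph{mixes in time $\tau$} if
\[
P^\tau(u,v)\ge \pi(v)/2\qquad\text{for all }u,v\in X.
\]
This implies that $G[X]$ is connected.

\begin{lemma}\label{lem:round}
Suppose $G[X]$ is connected and $s\in X$. Let $g(v)$ be the expected number of steps that the walk on $X$ takes to reach $s$ from $v$. Then $h=\lceil g\rceil$ is a height function for $(X,s)$.
\end{lemma}
\begin{proof}
For $v\ne s$, conditioning on the first step gives $g(v)=1+\sum_uP(v,u)g(u)$, that is,
\[
\sum_{u\in N(v)\cap X}\bigl(g(v)-g(u)\bigr)=2\deg(v).
\]
The sum has at most $\deg(v)$ terms, and rounding changes each by less than one.
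\end{proof}

By the commute-time identity, $g\le 2\vol(X)\,|X|\le 2n^3$, so these heights fit in one message.

\subsection{Minor-free networks}

\begin{lemma}\label{lem:hit}
If $X$ mixes in time $\tau$, then there is a vertex $s\in X$ that the walk on $X$ reaches in $O(\tau^2)$ expected steps from every starting vertex.
\end{lemma}
\begin{proof}
Choose $s$ to maximize the probability of being visited by a $\tau$-step walk started from $\pi$, and let $q$ be this probability. We show that $q=\Omega(1/\tau)$.

\paragraph{Sampling walks.}
Let $K$ be the graph obtained from $K_t$ by replacing each edge $ij$ with a path $i,y_{ij},y_{ji},j$. It has $k=3\binom t2$ edges. For each vertex $a$ of $K$, sample $x_a$ from $\pi$ independently. Then, independently for each edge $ab$ of $K$, with its ends in a fixed order, sample a $\tau$-step walk $W_{ab}$ from $x_a$ conditioned to end at $x_b$. For every sequence $w=(w_0,\ldots,w_\tau)$,
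\[
\Pr[W_{ab}=w]=\pi(w_0)\,\pi(w_\tau)\,\frac{\prod_{j=1}^{\tau}P(w_{j-1},w_j)}{P^\tau(w_0,w_\tau)}\ \le\ 2\,\pi(w_0)\prod_{j=1}^{\tau}P(w_{j-1},w_j).
\]
So $W_{ab}$ visits any fixed vertex with probability at most $2q$. The walks of two edges without a common end are independent, and each visits at most $\tau+1$ vertices. They therefore meet with probability at most $2q(\tau+1)\le4q\tau$.

\paragraph{Two such walks must meet.}
Suppose that in some outcome no two such walks meet. For each vertex $i$ of $K_t$, let $B_i$ be the set of vertices visited by the walks of the $t-1$ edges of $K$ at $i$. Each $B_i$ is connected, since these walks all contain $x_i$, and the sets $B_i$ are pairwise disjoint. The walk of a middle edge $y_{ij}y_{ji}$ joins $B_i$ to $B_j$. It avoids every other $B_\ell$ and the walk of every other middle edge. Thus every two sets $B_i,B_j$ are joined by a path, and the interiors of these paths are disjoint from each other and from all the sets $B_\ell$. This is a $K_t$ minor of $G$, a contradiction.

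A union bound over at most $k^2/2$ pairs of edges now gives $1\le 2k^2q\tau$.

\paragraph{Hitting $s$.}
From any starting vertex, the distribution after $\tau$ steps is pointwise at least $\pi/2$. Hence the walk visits $s$ within $2\tau$ steps with probability at least $q/2$. Applying this to consecutive blocks of $2\tau$ steps bounds the expected hitting time by $4\tau/q\le 8k^2\tau^2$.
\end{proof}

\section{An existential bound}\label{sect:exist}

We use the following theorem of Morris and Peres, in which we have set the relative error to $\frac12$.

\begin{fact}[{\cite[Theorem 1]{MP}}]\label{fact:mp}
Let $P$ be an irreducible Markov chain on a finite set of at least two states, with $P(v,v)\ge\frac12$ for all $v$. Let $\pi$ be its stationary distribution and $\pi_\ast=\min_v\pi(v)$. For a nonempty set $A$ of states, put
\[
\Phi_A=\frac1{\pi(A)}\sum_{v\in A,\ u\notin A}\pi(v)P(v,u).
\]
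Let $\Phi(r)=\min\{\Phi_A:0<\pi(A)\le r\}$ for $\pi_\ast\le r\le\frac12$, and let $\Phi(r)=\Phi(\frac12)$ for $r>\frac12$. Then $|P^\tau(u,v)-\pi(v)|\le\pi(v)/2$ for all $u,v$ and every integer
\[
\tau\ \ge\ 1+\int_{4\pi_\ast}^{8}\frac{4\,dr}{r\,\Phi(r)^2}.
\]
\end{fact}

\begin{lemma}\label{lem:partition}
Let $\eta\in(0,1)$ and $M\ge2$. Every nonempty $U\subseteq V$ with $\vol(U)\le M$ has a partition $\XX$ such that $\cut(\XX)\le\eta\vol(U)$ and every part mixes in time $O(\eta^{-2}\log^2M)$.
\end{lemma}
\begin{proof}
Let $\phi=\eta/\ln M$, and choose a partition $\XX$ of $U$ that minimizes
\[
\cut(\XX)+\phi\sum_{X\in\XX}\vol(X)\ln\vol(X).
\]
The second term is nonnegative, so comparison with the partition $\{U\}$ gives $\cut(\XX)\le\eta\vol(U)$.

A part with one vertex mixes in time $1$. Consider any other part $X$ and a nonempty set $A\subsetneq X$, and write $x=\vol(X)$ and $a=\vol(A)$. Splitting $X$ into $A$ and $X\setminus A$ cannot decrease the objective, so
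\[
|E(A,X\setminus A)|\ \ge\ \phi\left(a\ln\frac xa+(x-a)\ln\frac x{x-a}\right)\ \ge\ \phi\,a\ln\frac xa .
\]
Hence the walk on $X$ is irreducible, and $\Phi_A=|E(A,X\setminus A)|/(2a)\ge\frac\phi2\ln\frac1{\pi(A)}$. This gives $\Phi(r)\ge\frac\phi2\ln\frac1r$ for $r\le\frac12$. The integral in Fact~\ref{fact:mp} is therefore at most
\[
\frac{16}{\phi^2}\left(\int_0^{1/2}\frac{dr}{r\ln^2(1/r)}+\int_{1/2}^8\frac{dr}{r\ln^22}\right)=\frac{80}{\phi^2\ln2}=O(\eta^{-2}\log^2M).\qedhere
\]
\end{proof}

\section{Our decomposition algorithm}\label{sect:algo}

Each phase of the algorithm first merges clusters and then refines the merged sets. Below, $D$ and $T$ are upper bounds known to all vertices, and both are at least $1$.

\subsection{Merging}

Mader's bound on the average degree of minor-free graphs gives the first fact below, by repeatedly deleting a vertex of minimum degree.

\begin{fact}[\cite{Mader}]\label{fact:mader}
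There is an integer $\alpha\ge1$, depending only on $t$, such that every simple $K_t$-minor-free graph has an orientation with all out-degrees at most $\alpha$.
\end{fact}

\begin{fact}[\cite{CV,GPS}]\label{fact:cv}
Consider a loopless directed graph with out-degrees at most one, whose nodes are initially colored by distinct $O(\log n)$-bit identifiers. A proper $6$-coloring can be computed in $O(\log^\ast n)$ iterations. In each iteration, a node computes a new $O(\log n)$-bit color from its own color and that of its out-neighbor, if it has one.
\end{fact}

The next lemma is a version of the merging step of~\cite{CHW,Chang}. We select the stars by running the method of conditional expectations along a coloring, as is done for cut problems in~\cite{KS}.

\begin{lemma}\label{lem:merge}
Let $\delta\in(0,1]$. Given a $(\delta,D,T)$-decomposition, in $O(D\log^\ast n+T)$ rounds we can compute a partition $\UU$ of $V$ with $\cut(\UU)\le\left(1-\frac1{8\alpha}\right)\delta|E|$, together with an $O(T/\delta)$-routing for $\UU$.
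\end{lemma}
\begin{proof}
Let $W\le\delta|E|$ be the number of inter-cluster edges. Suppose every cluster has an $O(\log n)$-bit state known to its vertices. If neighbors exchange the names and states of their clusters and we then gather, the leader of a cluster $S$ learns $\vol(S)$, as well as $|E(S,S')|$ and the state of $S'$ for every adjacent cluster $S'$. It can then scatter a new state to $S$. We call this an \emph{update}. It takes $O(T)$ rounds.

\paragraph{Step 1: choosing pointers.}
In one update, each cluster $S$ that has an adjacent cluster chooses one, $p(S)$, that maximizes $w(S)=|E(S,p(S))|$. We call $S\to p(S)$ a \emph{pointer} of weight $w(S)$. The pointer is discarded if $w(S)<\frac\delta{4\alpha}\vol(S)$.

Clusters are connected, so contracting them yields a minor of $G$, which we orient by Fact~\ref{fact:mader}. Each of the at most $\alpha$ arcs leaving $S$ represents at most $w(S)$ edges of $G$, so $\sum_Sw(S)\ge W/\alpha$. The discarded pointers weigh at most $\frac\delta{4\alpha}\cdot2|E|$ in total. The remaining ones thus have total weight at least
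\[
W'=\frac W\alpha-\frac{\delta|E|}{2\alpha}.
\]

\paragraph{Step 2: coloring.}
Apply Fact~\ref{fact:cv} to the remaining pointers. An iteration takes $O(D)$ rounds: the vertices of $S$ adjacent to $p(S)$ learn its color and flood it through $G[S]$.

\paragraph{Step 3: forming stars.}
We label each cluster a \emph{center} or a \emph{leaf}, and call a pointer \emph{active} if it goes from a leaf to a center. Under independent uniformly random labels, the expected active weight is at least $W'/4$. We fix the labels one color at a time, in six updates. Each cluster of the current color takes the label that maximizes the expected active weight of the pointers touching it, given the labels fixed for earlier colors. No pointer touches two clusters of the same color, so the total expectation never decreases.

Form $\UU$ by merging each leaf $S$ that has an active pointer into $p(S)$. The merged set inherits the name and the leader of its center. Two opposite pointers cannot both be active, so the active pointers represent disjoint sets of edges. Hence
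\[
\cut(\UU)\le W-\frac{W'}4=\left(1-\frac1{4\alpha}\right)W+\frac{\delta|E|}{8\alpha}\le\left(1-\frac1{8\alpha}\right)\delta|E|.
\]

\paragraph{Step 4: routing.}
The new schedule gathers once with the old routing. It then repeats the following $\lceil4\alpha/\delta\rceil$ times, for all merged leaves $S$ in parallel.
\begin{itemize}
\item The leader of $S$ scatters the next $w(S)$ messages of $S$, or all that remain, to distinct ports of $S$ whose edges lead to $p(S)$.
\item These messages cross their edges, and so arrive at distinct ports of $p(S)$.
\item They are gathered at the leader of $p(S)$.
\end{itemize}
A repetition takes $2T+1$ rounds. Since $\vol(S)\le\frac{4\alpha}\delta\,w(S)$, all messages are delivered.
\end{proof}

\subsection{Refining}

\begin{fact}[\cite{AGMW,AGGNT}]\label{fact:ldd}
For every $\eta\in(0,1)$, the vertices of a $K_t$-minor-free graph with $m$ edges can be partitioned into sets that induce subgraphs of diameter $O(1/\eta)$, with at most $\eta m$ edges joining different sets.
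\end{fact}

\begin{lemma}\label{lem:refine}
Let $\eta\in(0,1)$, and let a partition $\UU$ of $V$ with a $T$-routing be given. In $O(T)$ rounds we can compute a refinement of $\UU$ whose parts induce subgraphs of diameter $O(1/\eta)$ and which cuts at most $\cut(\UU)+3\eta|E|$ edges, together with a $T'$-routing for it. We may choose either
\[
\text{(a)}\ \ T'=T\qquad\text{or}\qquad\text{(b)}\ \ T'=O\left(\eta^{-4}\log^4(2\Delta T)\right).
\]
\end{lemma}
\begin{proof}
By gathering, the leader of each $U\in\UU$ learns $G[U]$ and the degrees of the vertices of $U$.

For~(a), the leader applies Fact~\ref{fact:ldd} to $G[U]$ and scatters the names of the new parts. This cuts at most $\eta|E|$ more edges in total. The leaders and the routing stay as they are.

For~(b), note that a leader starts with at most $\Delta$ messages and receives at most $\Delta$ per round. Hence $\vol(U)\le M:=2\Delta T$. The leader computes the following locally.
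\begin{itemize}
\item A partition $\XX$ of $U$ as in Lemma~\ref{lem:partition}.
\item For each $X\in\XX$, a vertex $s_X\in X$ and a height function for $(X,s_X)$ bounded by $T'=O(\eta^{-4}\log^4M)$. These exist by Lemmas~\ref{lem:hit} and~\ref{lem:round}.
\item For each $X\in\XX$, a partition of $G[X]$ as in Fact~\ref{fact:ldd}. Its sets are the new parts, and they all have the leader $s_X$.
\end{itemize}
Over all $U$, this cuts at most $\eta\vol(V)+\eta|E|=3\eta|E|$ more edges. The leader scatters to each $v\in X$ its height, the identifier of $s_X$, and the name of its new part. Neighbors then exchange these values. The sets $X$ are disjoint, so their schedules from Lemma~\ref{lem:height} run in parallel and form a $T'$-routing.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta_i=\left(1-\frac1{16\alpha}\right)^i$, and let $\ell=O(\log\frac1\epsilon)$ be the least index with $\delta_\ell\le\epsilon$. We compute a $(\delta_i,D_i,T_i)$-decomposition with $D_i=O(1/\delta_i)$ for $i=0,\ldots,\ell$. For $i=0$, every vertex is a cluster and its own leader, and $D_0=T_0=1$.

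In phase $i<\ell$, we apply Lemma~\ref{lem:merge} and then Lemma~\ref{lem:refine} with $\eta=\delta_i/(48\alpha)$. The new clusters have diameter $O(1/\delta_i)$, and the fraction of edges between them is at most
\[
\left(1-\frac1{8\alpha}\right)\delta_i+\frac{\delta_i}{16\alpha}=\delta_{i+1}.
\]
The phase takes $O((\log^\ast n+T_i)/\delta_i)$ rounds. Let $T=\max_{i\le\ell}T_i$. We have $\delta_i>\epsilon$ for $i<\ell$, and the geometric sum $\sum_{i<\ell}1/\delta_i$ is $O(1/\epsilon)$. So we obtain an $(\epsilon,O(1/\epsilon),T)$-decomposition in
\[
O\left(\frac{\log^\ast n+T}{\epsilon}\right)
\]
rounds. It remains to bound $T$.

If every phase uses option~(a) of Lemma~\ref{lem:refine}, then $T_{i+1}=O(T_i/\epsilon)$. Hence $T=2^{O(\log^2\frac1\epsilon)}$, which proves part~(a).

If every phase uses option~(b), then $T_{i+1}=O(\epsilon^{-4}\log^4(\Delta T_i/\epsilon))$, with a hidden constant independent of $i$. Taking the maximum over $i$ gives
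\begin{equation}\label{eq:boot}
T=O\left(\epsilon^{-4}\log^4\frac{\Delta T}\epsilon\right).
\end{equation}
Since $\log^4x=O(\sqrt x)$ for $x\ge1$, this implies $T=O(\Delta/\epsilon^9)$. Substituting that bound into the right side of~\eqref{eq:boot} gives $T=O(\epsilon^{-4}\log^4\frac\Delta\epsilon)$, which proves part~(b).
\end{proof}

\section{Conclusions and open questions}\label{sect:concl}

Both parts of Chang's theorem follow from one loop that merges and refines clusters. The first part needs no new routing inside the clusters. For the second, hitting times show that a fast routing exists and also describe it, with one integer per vertex.

\paragraph{Open questions.}
The dependence on $\Delta$ in Theorem~\ref{thm:main}(b) enters only through the volume bound in Lemma~\ref{lem:partition}. Is there an equally short argument giving $T=\poly(\epsilon^{-1})$ for all maximum degrees? It would also be interesting to determine the best exponent of $\epsilon^{-1}$ in $T$.

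\end{document}
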